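# Recursive continuum random trees without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rembart and Winkel build random real trees by recursively grafting rescaled copies of a random string of beads. We allow the string an arbitrary law, and show that their fixed-point equation has a finite-dimensional compact solution if and only if some power of the branch lengths is summable. Outside one irregular class of weights, the equation is solvable if and only if the branch lengths are bounded. This answers Open Problem 31 of Aldous and Bandyopadhyay outside that class, and an example shows that the equivalence can fail inside it. Under a Malthusian hypothesis we give an exact integral test and determine all solutions. The main tool is an entropic repulsion estimate that is uniform over all barriers.

## 1. Introduction

### 1.1 The problem

A *string* is $\xi=(L,(x_i,A_i)_{i\ge1})$ with $0\le x_i\le L<\infty$ and $0\le A_i<\infty$. Given rooted real trees $T_i$, let $\Gamma(\xi;T_1,T_2,\dots)$ be the segment $[0,L]$, rooted at $0$, with the rescaled tree $A_iT_i$ grafted at $x_i$ for each $i$. Rembart and Winkel [RW], who write $A_i=P_i^\beta$, study the equation

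$$T\overset d=\Gamma(\xi;T_1,T_2,\dots),\tag{1}$$

where $\xi$ is random and the $T_i$ are i.i.d. copies of $T$, independent of $\xi$. A *solution* is a law on compact rooted real trees for which the right side is a.s. compact and (1) holds. We allow any dependence within $\xi$, and infinitely many nonzero weights $A_i$.

Let $\xi_u$, $u\in\mathbb U=\bigcup_{n\ge0}\mathbb N^n$, be i.i.d. copies of $\xi=\xi_\varnothing$. If $Y$ is a function of these strings, $Y^{(u)}$ denotes the same function of $(\xi_{uv})_{v\in\mathbb U}$. Write $v\preceq u$ if $v$ is $u$ or an ancestor of $u$. Put

$$A_\varnothing=1,\qquad A_{ui}=A_uA_i^{(u)},\qquad \ell_u=A_uL^{(u)}.$$

Iterating $\Gamma$ glues segments of lengths $\ell_u$, $|u|\le n$, into a tree $\mathcal T_n$. Let $\mathcal T$ be the completion of $\bigcup_n\mathcal T_n$. Its height is at most the *discounted tree sum*

$$X=\sup_u\sum_{v\preceq u}\ell_v,$$

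with equality if all $x_i=L$. This is the minimal solution of $X\overset d=L+\sup_iA_iX_i$. Open Problem 31 of Aldous and Bandyopadhyay [AB] asks when $X$ is finite.

Set

$$m(\theta)=\mathbb E\sum_{i:A_i>0}A_i^\theta,\qquad \alpha=\inf\{\theta\ge0:m(\theta)\le1\}.$$

Our only standing assumptions are $\mathbb P(L>0)>0$ and $1<m(0)\le\infty$. (If $m(0)\le1$, the genealogy is finite or is a single line, a case settled in [GM].) The survival event $\mathcal S=\{A_u>0\text{ for infinitely many }u\}$ then has positive probability. By Fatou's lemma, $\alpha\in(0,\infty]$, and $m(\alpha)\le1$ if $\alpha<\infty$.

### 1.2 Previous results

Suppose $m(p)<1$ and $\mathbb EL^p<\infty$ for some $p\ge1$. Then [RW] prove that $\mathcal T$ is compact and is the only solution whose height has a finite $p$th moment. They compute its Hausdorff dimension assuming a negative moment of $L$, and leave open whether the dimension can drop without that assumption. Related constructions appear in [BS, BCR], and critical self-similar Markov trees are constructed in [CHQ].

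The best results on Open Problem 31, following [At] and [AB, Theorem 32], are these.

* Aïdékon, Hu and Shi [AHS] assume that $m(\alpha)=1$, that the associated random walk satisfies drift or variance conditions, and that $L$ has a tail exponent. They decide whether $X<\infty$ when that exponent differs from $\alpha$.
* Zhang [Z] obtains the criterion $\mathbb EL^\alpha<\infty$ for constant weights, under offspring moment conditions.
* Skiredj and Berrada [SB] assume $m(\alpha)=1$. They show that $\mathbb EL^\alpha<\infty$ is sufficient if $L$ is independent of the weights or the weights satisfy a further moment condition. They prove necessity under drift and moment conditions, and show that it fails in general. They leave open a criterion when the associated walk has negative drift.

### 1.3 Results

The first theorem needs no further hypothesis.

**Theorem A.** *The following are equivalent.*

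1. *Equation (1) has a solution whose upper box dimension is a.s. finite.*
2. *For some $p>0$, $\sum_u\ell_u^p<\infty$ a.s.*
3. *For some $p>0$, $\sum_u\psi_p(A_u)<\infty$ a.s., where $\psi_p(a)=\mathbb E[1\wedge(aL)^p]$.*

*If they hold, then a.s. there is $C<\infty$ such that*

$$\#\{v\preceq u:\ell_v\ge e^{-k}\}\le Ck^6\qquad\text{for all }u\in\mathbb U,\ k\ge1.\tag{2}$$

*Moreover $X<\infty$, the tree $\mathcal T$ is compact and solves (1), and $\mathcal T_n\to\mathcal T$ in Hausdorff distance. On $\mathcal S$, the upper box dimension of $\mathcal T$ is a.s. $\max(1,p_*)$, where $p_*$ is the infimum of the exponents in condition 2.*

Next consider two conditions on the weights alone.

* **(E)** $\mathbb P(A_i>1\text{ for some }i)>0$.
* **(M)** $\alpha<\infty$, and $m(\theta)<\infty$ for some $\theta\in[0,\alpha)$.

Under (M), let $\operatorname{med}(t)$ be the smallest median of $\#\{u:tA_u\ge1\}$ conditionally on $\mathcal S$.

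**Theorem B.** *Assume (E) or (M). The following are equivalent.*

* *(a) Equation (1) has a solution.*
* *(b) $X<\infty$ a.s.*
* *(c) $\sup_u\ell_u<\infty$ a.s.*
* *(d) $\sum_u\overline F(1/A_u)<\infty$ a.s., where $\overline F(t)=\mathbb P(L>t)$.*
* *(e) The conditions of Theorem A hold.*

*Under (M) they are also equivalent to the integral test*

* *(f) $\mathbb E[\operatorname{med}(L)]<\infty$.*

Thus neither the grafting positions nor the dependence between $L$ and the weights affects existence. Condition (E) includes the critical and negative-drift cases.

The laws not covered by Theorem B have all $A_i\le1$, and either $\alpha=\infty$ or $m=\infty$ on $[0,\alpha)$. Section 8 gives such a law for which (c) and (d) hold but (a) and (b) fail. For these laws Theorem A still decides whether a finite-dimensional solution exists. We give no criterion for infinite-dimensional ones.

**Theorem C.** *Suppose $\alpha<\infty$. Assume that $\mathbb EL^\alpha<\infty$, or that (M) and (f) hold. Then the conditions of Theorem A hold, with $p_*=\alpha$. If also $\mathbb P(x_iA_i>0\text{ for some }i)>0$, the set of leaves of $\mathcal T$ has Hausdorff dimension $\alpha$ a.s. on $\mathcal S$.*

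So the extra hypotheses in the sufficiency theorem of [SB] are unnecessary, and the drop in dimension considered in [RW] never occurs.

Finally we describe all solutions. Under (M) there is a finite function $W$ of the weights, positive on $\mathcal S$, with $W=\sum_iA_i^\alpha W^{(i)}$ (Lemma 6). Let $\mu$ be the measure on the space of rays $\mathbb N^{\mathbb N}$ that gives mass $A_u^\alpha W^{(u)}$ to the set $[u]$ of rays through $u$. When $\mathcal T$ is compact, the roots of the segments along a ray $\zeta$ converge to a point $\rho_\zeta\in\mathcal T$.

Let $\mathbb G$ be the smallest closed multiplicative subgroup of $(0,\infty)$ that a.s. contains all nonzero $A_i$. A *hair measure* is a Borel measure $\Pi$, possibly zero, on compact rooted real trees of positive height, such that

$$\Pi(\mathrm{ht}>1)<\infty,\qquad \Pi\{H:aH\in\cdot\}=a^\alpha\,\Pi\quad(a\in\mathbb G).$$

Given the strings, take a Poisson process of pairs $(\zeta,H)$ with intensity $\mu\otimes\Pi$, and graft each $H$ onto $\mathcal T$ at $\rho_\zeta$. Call the result $\mathcal T^\Pi$.

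**Theorem D.** *Assume (M) and (f). The map $\Pi\mapsto\operatorname{Law}(\mathcal T^\Pi)$ is a bijection from hair measures onto solutions of (1). Any solution with $\liminf_{t\to\infty}t^\alpha\mathbb P(\mathrm{ht}>t)=0$ is the law of $\mathcal T$.*

This applies in particular to the equations of [RW] for the Brownian and stable trees. That massless hairs can destroy uniqueness has been observed for a different recursion; see [AG, BS]. Theorem D says that they are the only source of non-uniqueness. It is a tree-valued counterpart of the scalar results in [ABM, AM].

The core of the paper is (2). Under a length-biased measure, we separate the steps of an ancestral line into bounded contracting steps and all other steps. Given both sequences, the way they interleave is a random walk with geometric increments. Bounding the total length conditions this walk to stay above a barrier over which we have no control. Section 2 shows that the walk is repelled from every barrier.

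Constants $C,c\in(0,\infty)$ may change from line to line.

## 2. Entropic repulsion from an arbitrary barrier

**Proposition 1.** *Let $0<q<1$, and let $\gamma_1,\dots,\gamma_N$ be nonnegative integers. Call an integer sequence $s_1\le\dots\le s_N$ admissible if $s_n\ge\gamma_n$ for all $n$. Choose an admissible sequence $S$ with probability proportional to $q^{s_N}$, and put*

$$\Delta=\sum_{n=1}^N(1+S_n-\gamma_n)^{-4}.$$

*Then $\mathbb E\Delta\le512q^{-3}$. With $\kappa=1+512q^{-3}$, we also have $\mathbb Ee^{\Delta/(2\kappa)}\le2$.*

*Proof.* Replacing $\gamma$ by its running maximum preserves the law of $S$ and increases $\Delta$. So assume $\gamma$ is nondecreasing. Write $\nabla f(s)=f(s+1)-f(s)$.

*Step 1: two submartingales.* Let $c_n(s)$ count the admissible $(s_1,\dots,s_n)$ with $s_n=s$. Let $h_n(s)$ be the sum of $q^{s_N}$ over admissible $(s_n,\dots,s_N)$ with $s_n=s$. Both are positive exactly when $s\ge\gamma_n$. The law $\rho_n$ of $S_n$ is proportional to $c_nh_n$. For $s\ge\gamma_n$ put

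$$b_n(s)=\frac{c_n(s-1)}{c_n(s)},\qquad f_n(s)=\frac{q\,h_n(s-1)}{h_n(s)},\qquad a_n(s)=\frac{\rho_n(s-1)}{\rho_n(s)}=\frac{b_n(s)f_n(s)}q.$$

Lowering a path by one shows that

$$f_n(S_n)=\mathbb P(S_j>\gamma_j\ \forall j\ge n\mid S_1,\dots,S_n),$$

$$b_n(S_n)=\mathbb P(S_j>\gamma_j\ \forall j\le n\mid S_n,\dots,S_N).$$

So $f_n(S_n)$ is a $[0,1]$-valued submartingale, and $b_n(S_n)$ is one in reversed time. For such a submartingale the expected one-step conditional variances sum to at most $1$, since each is at most the increment of the second moment.

Given the past, $S_n$ has law $\pi(s)\propto h_n(s)\mathbf 1_{s\ge S_{n-1}}$, where $S_0=0$. As $f_n\le1$, we have $\pi(s+1)\ge q\pi(s)$. Hence

$$\sum_s\pi(s)(\nabla f_n(s))^2\le(2+2/q)\operatorname{Var}_\pi f_n.$$

It follows that $\sum_n\mathbb E(\nabla f_n(S_n))^2\le4/q$. The inequality for $\pi$ also gives $\mathbb P(S_n>S_{n-1}\mid S_{n-1})\ge q$.

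For $n<N$, given the future, $S_n$ has law $\pi'(s)\propto c_n(s)\mathbf 1_{s\le S_{n+1}}$. As $c_n$ is nondecreasing,

$$\sum_{s<S_{n+1}}\pi'(s)(\nabla b_n(s))^2\le4\operatorname{Var}_{\pi'}b_n.$$

The expectation of the left side is at least $q\,\mathbb E(\nabla b_n(S_n))^2$. Bounding the term $n=N$ by $1$, we get $\sum_n\mathbb E(\nabla b_n(S_n))^2\le5/q$. Since $|\nabla a_n|\le(|\nabla b_n|+|\nabla f_n|)/q$,

$$\sum_n\mathbb E(\nabla a_n(S_n))^2\le18q^{-3}.\tag{3}$$

*Step 2: a Hardy inequality.* Let $\rho$ be a positive probability mass function on $\{0,1,\dots\}$, and set $\rho(-1)=0$. Put $a(y)=\rho(y-1)/\rho(y)$ and $d=(1-a)_+$. Summation by parts gives

$$\sum\rho d^4=\sum_y(\rho(y)-\rho(y-1))\,d(y)^3=\sum_y\rho(y)\big(d(y)^3-d(y+1)^3\big)\le3\sum\rho d^2|\nabla a|.$$

By Cauchy–Schwarz, $\sum\rho d^4\le9\sum\rho(\nabla a)^2$. This is a discrete form of the familiar bound of $\int|\rho'|^4/\rho^3$ by $9\int\rho\,|(\log\rho)''|^2$.

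Let $w=\rho^{1/4}$. Then $w(y)-w(y-1)\le w(y)d(y)$, so $w(y)\le\sum_{j\le y}w(j)d(j)$. Hardy's inequality in $\ell^4$ yields

$$\sum_y\frac{\rho(y)}{(1+y)^4}\le\Big(\frac43\Big)^4\sum\rho d^4\le\frac{256}9\sum\rho(\nabla a)^2.$$

Apply this to $\rho_n(\gamma_n+\cdot)$ and use (3). We obtain $\mathbb E\Delta\le512q^{-3}$.

*Step 3: Khas'minskii's argument.* Given $S_1,\dots,S_n$, the rest of $S$ has a law of the same form, with barrier $\gamma_j\vee S_n$. So the terms of $\Delta$ with index at least $n$ have total conditional expectation at most $\kappa$. Expanding $\Delta^r$ over ordered indices and conditioning successively gives $\mathbb E\Delta^r\le r!\,\kappa^r$. The exponential bound follows. ∎

## 3. Proof of Theorem A

We use three standard facts.

*Zero–one law.* Call an event *inherited* if it holds off $\mathcal S$ and, whenever it holds, it holds in the subtree of each child $i$ with $A_i>0$. Such an event has conditional probability $0$ or $1$ given $\mathcal S$. Indeed, its probability $s$ satisfies $s\le\mathbb E s^{\#\{i:A_i>0\}}$, so convexity forces $s=1$ or $s\le\mathbb P(\mathcal S^c)$.

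*Recursive tree processes.* Given a solution of (1), Kolmogorov's theorem provides trees $T_u$ with that law such that $T_u=\Gamma(\xi_u;T_{u1},T_{u2},\dots)$; see [AB, Lemma 6]. The families $(\xi_{uv},T_{uv})_v$, $|u|=n$, are i.i.d. copies of the whole family, independent of $\mathcal F_n=\sigma(\xi_v:|v|<n)$. The joint law is determined by the solution. In particular $T_\varnothing$ contains $\mathcal T$.

**Lemma 2.** *Let $\psi:[0,\infty)\to[0,1]$ be Borel, and put $\bar\psi(a)=\mathbb E\psi(aL)$. Almost surely, $\sum_u\psi(\ell_u)$ and $\sum_u\bar\psi(A_u)$ converge or diverge together.*

*Proof.* Reveal the strings one at a time, parents before children. Just before $\xi_u$ is revealed, $\psi(\ell_u)$ has conditional mean $\bar\psi(A_u)$. Apply Lévy's conditional Borel–Cantelli lemma. ∎

Lemma 2 shows that conditions 2 and 3 are equivalent. Since $\psi_p(a)\ge c(1\wedge a^p)$, they imply $\sum_uA_u^p<\infty$ a.s.

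### 3.1 Summability implies (2)

The claim involves only $L$ and the weights. Replacing them by their $p$th powers, we may assume that $\Sigma:=\sum_u\ell_u$ and $\sum_uA_u$ are a.s. finite. As $\mathbb P(\mathcal S)>0$, some $A_i$ lies in $(0,1)$ with positive probability.

*Words.* To the edge from $v$ to $vi$ attach the *letter*

$$\Big(A_i^{(v)},\ L^{(v)}+\sum_{j\ne i}A_j^{(v)}\Sigma^{(vj)}\Big).$$

The word $w_u$ lists the letters on the path from $\varnothing$ to $u$, followed by the terminal letter $(0,\Sigma^{(u)})$. For a word $w=((a_j,b_j))_j$, put

$$P_j=a_1\cdots a_{j-1},\qquad\sigma(w)=\sum_jP_jb_j.$$

Then $\sigma(w_u)=\Sigma$. If $v\preceq u$ and $|v|=j-1$, then $P_j=A_v$ and $\ell_v\le P_jb_j$.

Define a measure on words by $\mathbf M=\mathbb E\sum_u\ell_u\delta_{w_u}$. It may be infinite, but

$$\mathbf M(\sigma\le t)=\mathbb E[\Sigma;\Sigma\le t]\le t.\tag{4}$$

For fixed $u$, the letters of $w_u$ depend on disjoint sets of strings. Also $\ell_u=a_1\cdots a_{|u|}L^{(u)}$. Therefore

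$$\mathbf M=\sum_{n\ge0}\nu^{\otimes n}\otimes\tau,\qquad \nu=\mathbb E\sum_iA_i\,\delta_{(A_i,\,L+\sum_{j\ne i}A_j\Sigma^{(j)})},\qquad\tau=\mathbb E[L\,\delta_{(0,\Sigma)}].$$

These measures are countable sums of finite measures, so Tonelli's theorem applies.

*Interleaving.* Choose $r<1$ and $B<\infty$ such that $O=(0,r]\times[0,B]$ has $q:=\nu(O)>0$. Call letters in $O$ *ordinary*. Call all others, including the terminal letter, *special*.

A word of ordinary letters followed by $(0,b)$ has $\sigma\le B/(1-r)+b$. So (4) gives $\sum_nq^n\,\tau(b\le t)<\infty$ for every $t$. Since $\tau\neq0$, we have $q<1$.

An *environment* $e$ consists of $N\ge1$ special letters, the last one terminal, together with an infinite sequence of ordinary letters. For integers $0\le s_1\le\dots\le s_N$, let $w(e,s)$ be the word that uses both sequences in order, with exactly $s_n$ ordinary letters before the $n$th special letter. Expanding $\nu=\nu|_O+\nu|_{O^c}$ gives

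$$\mathbf M=\int\Lambda(de)\sum_sq^{s_N}\delta_{w(e,s)},\qquad\Lambda=\sum_{N\ge1}(\nu|_{O^c})^{\otimes(N-1)}\otimes\tau\otimes(\nu|_O/q)^{\otimes\mathbb N}.\tag{5}$$

*The barrier.* Define the *size* of the $j$th letter of a word to be $P_j(a_j+b_j)$. Fix an integer $K\ge1$, and call a word *good* if all its special letters have size at most $K$. For a good word, write these sizes as $Kr^{t_n}$ with $t_n\ge0$, and set

$$D(w)=\sum_n(1+t_n)^{-4}.$$

In $w(e,s)$, the $n$th special letter has size $y_n(s_n)$, where the function $y_n$ depends only on $e$ and satisfies $y_n(s+1)\le ry_n(s)$. Let $\gamma_n=\min\{s\ge0:y_n(s)\le K\}$. Then $w(e,s)$ is good exactly when $s_n\ge\gamma_n$ for all $n$, and in that case $t_n\ge s_n-\gamma_n$. Apply Proposition 1 and Markov's inequality for each $e$, and integrate using (5). This gives

$$\int_{\rm good}e^{D/(2\kappa)}\,d\mathbf M\le2\,\mathbf M({\rm good})\le4\,\mathbf M({\rm good},\ D\le2\kappa).\tag{6}$$

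*Two deterministic bounds.* Consider the run of ordinary letters after a special letter of size $y$; take $y=1$ for the initial run. Its $h$th letter has $P_jb_j\le Byr^{h-1}$. Since $r^t\le C(1+t)^{-4}$, every good word satisfies

$$\sigma\le C_K(1+D).\tag{7}$$

Now count the letters with $P_jb_j\ge e^{-k}$, where $k\ge1$. Each run contains at most $C_Kk$ of them. Apart from the initial run, only special letters of size at least $e^{-k}/(1+B)$, and the runs following them, contribute. There are at most $C_Kk^4D$ such special letters. Hence

$$\#\{j:P_jb_j\ge e^{-k}\}\le C_Kk^5(1+D).\tag{8}$$

*Conclusion.* By (7) and (4), the right side of (6) is finite. On the event $\{\Sigma+\sup_vA_v\le K\}$ every word $w_u$ is good. So, a.s. on this event,

$$Y:=\sum_{u:\ell_u>0}\ell_u\,e^{D(w_u)/(2\kappa)}<\infty.$$

If $\ell_u\ge e^{-k}$, then $D(w_u)\le2\kappa(k+\log^+Y)$, and (8) gives (2) for this $u$. For a general $u$, apply this to the last $v\preceq u$ with $\ell_v\ge e^{-k}$, if there is one. Letting $K\to\infty$ proves (2).

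### 3.2 Geometry

Assume condition 2. By (2), for $\delta<1$ the lengths $\ell_v\le\delta$ on any ancestral line sum to at most

$$\omega(\delta)=C\delta\,(1+\log(1/\delta))^6.\tag{9}$$

Only finitely many lengths exceed $\delta$, so $X<\infty$.

Let $E_\delta$ consist of the root and the segments longer than $\delta$. Every point of $\mathcal T$ is within $\omega(\delta)$ of $E_\delta$. The set $E_\delta$ is covered by

$$1+\sum_{\ell_u>\delta}2\ell_u/\delta\le C\delta^{-\max(1,p)}$$

balls of radius $\delta$. So $\mathcal T$ is compact, with upper box dimension at most $\max(1,p_*)$. As $E_\delta\subset\mathcal T_n$ for large $n$, we have $\mathcal T_n\to\mathcal T$.

By (9), for each $\varepsilon>0$ only finitely many of the subtrees $A_u\mathcal T^{(u)}$ have height above $\varepsilon$. Thus $\Gamma(\xi;\mathcal T^{(1)},\mathcal T^{(2)},\dots)$ is compact and equals $\mathcal T$. This proves condition 1.

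Conversely, every solution contains $\mathcal T$, and the tips of the segments longer than $\delta$ are $\delta$-separated. So $\sum\ell_u^p<\infty$ whenever $p$ exceeds the upper box dimension of $\mathcal T$. The event $\{\sum\ell_u^p<\infty\}$ is inherited. The zero–one law now shows that condition 1 implies condition 2, and that the dimension is at least $p_*$ on $\mathcal S$. It is also at least $1$ on $\mathcal S$, because some $\ell_u$ is positive by Lemma 2. ∎

## 4. Branching random walk estimates

In this section $\alpha<\infty$. Put $V_u=-\log A_u\in(-\infty,\infty]$ and $\mathcal N(y)=\#\{u:V_u\le y\}$.

**Lemma 3.** *For all $z\ge0$ and $y\in\mathbb R$, and either choice of sign,*

$$\mathbb E\#\{u:V_u\le y,\ \pm V_v\ge-z\ \text{for all }v\preceq u\}\le C(1+z)e^{\alpha y}.$$

*Proof.* Let $(R_n)$ be the random walk with step law $m(\alpha)^{-1}\mathbb E\sum_iA_i^\alpha\delta_{\pm V_i}$. This law is not $\delta_0$, because $m(0)>m(\alpha)$. By the many-to-one formula [Sh] and $m(\alpha)\le1$, it suffices to show that

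$$\sum_n\mathbb P\Big(R_n\in I,\ \min_{j\le n}R_j\ge-z\Big)\le C(1+z)$$

for every unit interval $I$. Split the path at its first minimum and reverse time in the second part. The sum becomes $\int_{[0,z]}U_+(I+t)\,U_-(dt)$, where $U_-$ and $U_+$ are the renewal measures of the strict descending and weak ascending ladder heights. Both, possibly defective, height laws differ from $\delta_0$. So both renewal measures are uniformly bounded on unit intervals. ∎

The nonnegative supermartingale $\sum_{|u|=n}A_u^\alpha$ is a.s. bounded, so $\inf_uV_u>-\infty$. By Lemma 3, $\mathcal N(y)$ is then a.s. finite for all $y$. In particular $V$ attains its minimum. Looking at the subtree of a minimiser shows that

$$\mathbb P(V_u\ge0\text{ for all }u)>0.\tag{10}$$

**Lemma 4.** *Let $0<\beta<\alpha$ and $b<\infty$. There are positive integers $n,M,d$ such that $Z=\#\{u\in\{1,\dots,M\}^n:V_u\le d\}$ satisfies $\mathbb EZ>be^{\beta d}$.*

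*Proof.* Otherwise, for $\beta<\beta'<\alpha$ and all $n$,

$$m(\beta')^n\le m(\alpha)^n+\sum_{d\ge1}be^{\beta d}e^{-\beta'(d-1)}.$$

The right side is bounded in $n$, whereas $m(\beta')>1$. ∎

**Lemma 5.** *Let $\chi\ge0$ be a random variable with $\mathbb P(\chi>0,\mathcal S)>0$, and put $U(y)=\mathbb E[\chi\mathcal N(y)]$. If $\mathbb EU(k+\log L)\le Ce^{\alpha k}$ for all $k\ge0$, then $\sum\ell_u^p<\infty$ a.s. for all $p>\alpha$. This conclusion holds in particular if $\mathbb EL^\alpha<\infty$.*

*Proof.* We have $\psi_p(a)\le\sum_{k\ge0}e^{-p(k-1)}\mathbb P(aL\ge e^{-k})$. Hence

$$\mathbb E\Big[\chi\sum_u\psi_p(A_u)\Big]\le\sum_{k\ge0}e^{-p(k-1)}\,\mathbb EU(k+\log L)<\infty.$$

Apply Lemma 2 and the zero–one law. For the last assertion take $\chi=\mathbf 1\{\inf V\ge-K\}$ with $K$ large, so that $U(y)\le Ce^{\alpha y}$ by Lemma 3. ∎

**Lemma 6.** *Assume (M). There is a finite function $W\ge0$ of the weights with $W=\sum_iA_i^\alpha W^{(i)}$ and $\{W>0\}=\mathcal S$ a.s. Its Laplace transform $\varphi$ has the following properties.*

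* *(i) $(1-\varphi(s))/s$ is slowly varying at $0$.*
* *(ii) Let $f:[0,\infty)\to(0,1]$ be nonincreasing, with $f(0+)=1$ and $f(t)=\mathbb E\prod_if(tA_i)$. Then $f(t)=\varphi(h(t)t^\alpha)$ for a $\mathbb G$-invariant function $h\ge0$.*

*Proof.* Under (M) we have $m(\alpha)=1$, and hypotheses (A1)–(A4) of [ABM] hold. The lemma follows from [ABM, Theorems 2.2, 3.1 and 6.2] and the zero–one law once we verify their hypothesis (A5). This asks for a law on $[0,\infty)$, other than $\delta_0$, whose Laplace transform solves

$$\varphi(s)=\mathbb E\prod_i\varphi(sA_i^\alpha).\tag{11}$$

By [ABM, Proposition 2.1], (A5) holds when only finitely many weights are nonzero. We remove that restriction by truncation.

Choose $0<\beta<\alpha$ with $m(\beta)<\infty$, and take $n,M_0,d,Z$ from Lemma 4 with $b=2$. For $M\ge M_0$, the weights $(A_i)_{i\le M}$ are supercritical and have exponent $\alpha_M\le\alpha$. Let $\varphi_M$ solve their version of (11), with exponent $\alpha_M$. For any $c_M>0$, the function $\phi_M(s)=\varphi_M(c_Ms^{\alpha_M/\alpha})$ is a Laplace transform, and

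$$\phi_M(s)=\mathbb E\prod_{i\le M}\phi_M(sA_i^\alpha).$$

The value $\phi_M(\infty)<1$ is the extinction probability of the truncated genealogy, which decreases in $M$. So for a small fixed $\varepsilon>0$ we can arrange $\phi_M(1)=1-\varepsilon$ for all $M\ge M_0$, and also $\mathbb E[Z(1-\varepsilon)^Z]\ge e^{\beta d}$. Iterate the equation $n$ times and use $1-x^Z\ge Z(1-x)x^Z$. For $s\le1$ this gives

$$1-\phi_M(s)\ge\mathbb E\big[1-\phi_M(se^{-\alpha d})^Z\big]\ge e^{\beta d}\big(1-\phi_M(se^{-\alpha d})\big).$$

Hence $1-\phi_M(s)\le e^{\beta d}s^{\beta/\alpha}$ for all $s$ and $M$. A subsequence therefore converges to the Laplace transform $\varphi$ of a probability law, with $\varphi(1)=1-\varepsilon$. Since $\sum_iA_i^\beta<\infty$ a.s., the same bound controls the tails of the products uniformly in $M$. So $\varphi$ solves (11). ∎

## 5. Proof of Theorem B

By Theorem A and Lemma 2, (e) implies (a), (b) and (d). Each of those implies (c). It remains to prove (c)⇒(e) under (E), and (c)⇒(f)⇒(e) under (M). Write $R=\sup_u\ell_u$ and $V_u=-\log A_u$.

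### 5.1 The case (E)

Assume (c). Lemma 2 gives $\sup_uA_u<\infty$ a.s.

We first show that $\alpha<\infty$. Otherwise $m>1$ on $[0,\infty)$. Keep only the children with $i\le M$ and $|V_i|\le M$, and let $m_M\uparrow m$ be the resulting continuous functions. By (E), there are $c,d>0$ with $m_M(\theta)\ge ce^{d\theta}$ for all $\theta \geq 0$ and all large $M$. Compactness then gives an $M$ with $m_M>1$ on all of $[0,\infty)$. So

$$\lambda:=\inf_{\theta>0}\theta^{-1}\log m_M(\theta)>0.$$

By the Hammersley–Kingman–Biggins theorem [Sh], $n^{-1}\min_{|u|=n}V_u\to-\lambda$ in the truncated process when it survives. This contradicts $\sup_u A_u<\infty$.

If $L$ is bounded, Lemma 5 now gives (e). Suppose $L$ is unbounded. Choose $d,t_0>0$ such that the event

$$\mathcal E=\{R\le t_0,\ V_i\le-d\text{ for some }i\}$$

has probability $c_0>0$. Fix $t\ge t_0$. Let $I_u$ be the indicator that $\ell_v\le t$ for all $v\not\succeq u$. The pair $(I_u,V_u)$ is independent of the strings in the subtree of $u$. Put

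$$H(y)=\mathbb E\sum_uI_u\mathbf 1\{V_u<y\}.$$

At most one $u$ has both $I_u=1$ and $\ell_u>t$. Hence $\mathbb EH(\log(L/t))\le1$. As $L$ is unbounded, $H$ is finite everywhere.

Suppose that $I_u=1$, that $0\le V_u<y+d$, and that $\mathcal E$ occurs in the subtree of $u$. Then some child $ui$ has $I_{ui}=1$ and $V_{ui}<y$. So $H(y)\ge c_0(H(y+d)-H(0))$. This gives $H(y+d)\le(1+1/c_0)H(y)$ for $y\ge0$. Consequently

$$\mathbb E\big[\#\{u:\ell_u>te^{-kd}\};R\le t\big]\le\mathbb EH(kd+\log(L/t))\le(1+1/c_0)^k(1+H(0)).$$

If $e^{pd}>1+1/c_0$, then $\sum\ell_u^p<\infty$ a.s. on $\{R\le t\}$. Let $t\to\infty$ to obtain (e).

### 5.2 The case (M)

We use $W$ to define a weight under which $\mathcal N(y)$ has comparable first and second moments. Fix $\theta<\beta<\alpha$ with $m(\theta)<\infty$. Take $n,d,Z$ from Lemma 4 with $b=2$. Choose $K>0$ with $\mathbb P(\inf V\ge-K\mid\mathcal S)>3/4$. Define

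$$\chi(x)=\exp(-e^{-\alpha x}W)\,\mathbf 1\{x+\inf V\ge-K\},\qquad g(x)=1-\mathbb E\chi(x),$$

$$U_x(y)=\mathbb E[\chi(x)\mathcal N(y-x)],\qquad U=U_0.$$

The function $g$ is positive and decreases to $0$. By Lemma 3, $U$ is finite. Also $U(0)>0$, $U(y)\to\infty$ as $y\to\infty$, and $U=0$ below $-K$.

Put $\chi_u=\chi^{(u)}(V_u)$, with $\chi(\infty)=1$. Then $\chi_u=\mathbf 1\{V_u\ge-K\}\prod_i\chi_{ui}$. Define

$$\pi_\varnothing=1,\qquad\pi_{ui}=\pi_u\mathbf 1\{V_{ui}\ge-K\}\prod_{j\ne i}\chi_{uj},\qquad\pi_{u;ij}=\pi_u\prod_{l\ne i,j}\chi_{ul}.$$

Then $\chi(0)=\pi_u\chi_u$, and $\pi_u$ decreases along ancestral lines. The pair $(\pi_u,V_u)$ is independent of the subtree of $u$.

Let $G=\mathbb E\sum_u\pi_u\delta_{V_u}$, a measure on $[-K,\infty)$. We have $U(y)=\int_{[-K,y]}(1-g)\,dG$, and $g(-K)<1$ by (10). So

$$U(y)\le G[-K,y]\le CU(y).\tag{12}$$

For independent events, the probability that at least one occurs is at least the probability that exactly one or exactly two occur. This gives

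$$\pi_u(1-\chi_u)\ge\sum_i\pi_{ui}(1-\chi_{ui})+\sum_{i<j}\pi_{u;ij}(1-\chi_{ui})(1-\chi_{uj}).$$

Iterating, we find that for every antichain $\mathcal L\subset\mathbb U$,

$$\sum_{u\in\mathcal L}\pi_u(1-\chi_u)\le1,\qquad\sum_{u\in\mathbb U}\sum_{i<j}\pi_{u;ij}(1-\chi_{ui})(1-\chi_{uj})\le1.\tag{13}$$

**Step 1.** *For $y,k\ge0$ and $x\ge-K$,*

$$U(y-k)\le Ce^{-\beta k}U(y),\qquad g(x+k)\le Ce^{-\beta k}g(x).\tag{14}$$

Choose $x_1$ with $\mathbb E[\chi(x_1)Z]\ge2e^{\beta d}$. Count the descendants, $n$ generations later, of the vertices with $x_1<V_u\le y$. For large $y$ this gives

$$U(y+d)\ge2e^{\beta d}(U(y)-U(x_1))\ge e^{\beta d}U(y).$$

Similarly, for large $x$,

$$g(x)\ge\mathbb E[1-(1-g(x+d))^Z]\ge e^{\beta d}g(x+d).$$

Iteration and monotonicity give (14).

**Step 2.** *For $y,k\ge0$,*

$$U(y+k)\le Ce^{\alpha k}U(y).\tag{15}$$

Classify the vertices in $(y,y+k]$ by their last ancestor $v$ with $V_v\le y$, and use $\chi(0)\le\pi_v$. Suppose a child of $v$ is at $y+z$ with $z>0$. By Lemma 3, it contributes on average at most $C(1+z)e^{\alpha(k-z)}\le Ce^{\alpha k}e^{-\theta z}$ such vertices. So

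$$U(y+k)-U(y)\le Ce^{\alpha k}m(\theta)\int_{[-K,y]}e^{\theta(y-t)}G(dt).$$

By (12) and (14), the integral is at most $CU(y)$.

**Step 3.** *For all $x$ and all $y\ge0$,*

$$U_x(y)\le Cg(x)U(y).\tag{16}$$

For $x<-K$ the left side vanishes. For $-K\le x<0$, use $U_x(y)\le U(y+K)$, the bound (15), and $g(x)\ge g(0)$.

Let $x\ge0$. Let $\mathcal B$ be the a.s. finite set of $u$ with $V_v\le x$ for all $v\preceq u$. Let $\mathcal L$ be the set of children of vertices of $\mathcal B$ that are not in $\mathcal B$. Define measures on $\mathbb R$ by

$$G^x=\mathbb E\sum_{u\in\mathcal B}\pi_u\delta_{V_u},\qquad\lambda=\mathbb E\sum_{u\in\mathcal L}\pi_u\delta_{V_u}.$$

We have $W=\sum_{u\in\mathcal L}A_u^\alpha W^{(u)}$. Also $A_u^\alpha W^{(u)}\chi_u\le1-\chi_u$, because $se^{-s}\le1-e^{-s}$. Therefore

$$\int g\,d\lambda\ge\mathbb E[W\chi(0)]=:c_1>0.\tag{17}$$

We show that large overshoots contribute little to (17). Let $J_j=(x-j-1,x-j]$, where $j\ge0$ is an integer and $x-j\ge-K$. Apply the first inequality of (13) to the vertices at which an ancestral line first enters $J_j$. The expected sum of $\pi_u$ over these vertices is at most

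$$1/g(x-j)\le Ce^{-\beta j}/g(x).$$

By Lemma 3 with the minus sign, each has on average at most $C(1+j)$ descendants in $J_j$, itself included, that are reached without exceeding $x$. Hence $G^x(J_j)\le C(1+j)e^{-\beta j}/g(x)$, and so

$$\int e^{\theta(x-t)}G^x(dt)\le C/g(x).$$

For $h>0$ and $t>x+h$, (14) gives $g(t)\le Cg(x)e^{-(\beta-\theta)h}e^{-\theta(t-x)}$. Thus

$$\int_{(x+h,\infty)}g\,d\lambda\le Cg(x)e^{-(\beta-\theta)h}m(\theta)\int e^{\theta(x-t)}G^x(dt)\le Ce^{-(\beta-\theta)h}.$$

Choose $h$, independent of $x$, to make this at most $c_1/2$. Then (17) gives $\lambda(x,x+h]\ge c_1/(2g(x))$. Counting only descendants of $\mathcal L$, and using the monotonicity of $\chi$ and $\mathcal N$,

$$U(y+h)\ge\int_{(x,x+h]}U_t(y+h)\,\lambda(dt)\ge\frac{c_1}{2g(x)}\,U_x(y).$$

Together with (15), this proves (16).

**Step 4.** *There is $c_2>0$ such that, for all $y\ge0$,*

$$\mathbb P\big(\mathcal N(y)\ge U(y)/2\big)\ge c_2,\qquad cU(y)\le\operatorname{med}(e^y)\le CU(y).\tag{18}$$

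Expand $\mathbb E[\chi(0)\mathcal N(y)^2]$ over pairs of vertices. By (12) and (16), pairs on a common ancestral line contribute at most

$$2\int_{[-K,y]}U_x(y)\,G(dx)\le CU(y)^2.$$

Classify the other pairs by their last common ancestor. They contribute

$$2\,\mathbb E\sum_u\sum_{i<j}\pi_{u;ij}U_{V_{ui}}(y)U_{V_{uj}}(y)\le CU(y)^2\,\mathbb E\sum_u\sum_{i<j}\pi_{u;ij}\,g(V_{ui})g(V_{uj}).$$

The last expectation is the mean of the second sum in (13), so it is at most $1$. Cauchy–Schwarz now gives

$$U(y)/2\le\mathbb E\big[\chi(0)\mathcal N(y);\,\mathcal N(y)\ge U(y)/2\big]\le CU(y)\,\mathbb P\big(\mathcal N(y)\ge U(y)/2\big)^{1/2}.$$

This is the first claim.

Choose $\varepsilon>0$ with $\mathbb P(\chi(0)>\varepsilon\mid\mathcal S)>3/4$. Markov's inequality gives $\mathbb P(\chi(0)>\varepsilon,\ \mathcal N(y)>CU(y))\le1/(\varepsilon C)$. This proves the upper bound on the median.

For the lower bound, choose $j$ with $(1-c_2)^j<\mathbb P(\mathcal S)/4$. Generation sizes tend to infinity on $\mathcal S$. So there are $n'$ and $d'>0$ such that, with probability at least $3/4$ given $\mathcal S$, generation $n'$ has $j$ vertices with $V_u\le d'$. Apply the first claim in their independent subtrees. We get $\operatorname{med}(e^{y+d'})\ge U(y)/2$. Now use (15) and $\operatorname{med}(1)\ge1$.

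**Step 5.** By (18), condition (f) is equivalent to $\mathbb EU(\log^+L)<\infty$. If this holds, (15) and Lemma 5 give (e), with $p_*\le\alpha$.

Conversely, assume (c), and put

$$Q_s=\int\mathcal N(\log l-s)\,\mathbb P(L\in dl).$$

By Lemma 2 with $\psi=\mathbf 1_{[e^s,\infty)}$, $Q_s$ is a.s. finite on $\{R<e^s\}$. Choose $s,b>0$ with $\mathbb P(Q_s\le b)\ge1-c_2/2$. As in Jeulin's lemma, (18) gives

$$b\ge\mathbb E[Q_s;Q_s\le b]\ge\frac{c_2}4\,\mathbb E[U(\log L-s);L\ge e^s].$$

By (15), $\mathbb EU(\log^+L)<\infty$. This is (f). ∎

## 6. Proof of Theorem C

Lemma 5 and Step 5 give the conditions of Theorem A, with $p_*\le\alpha$. Assume first that $\mathbb P(x_iA_i>0\text{ for some }i)>0$. Let $\partial\mathcal T=\mathcal T\setminus\bigcup_n\mathcal T_n$. Its points are leaves, and there are only countably many other leaves.

*Upper bound.* Let $z\in\partial\mathcal T$ and let $n$ be large. Then $z$ lies in a nontrivial subtree $A_u\mathcal T^{(u)}$ with $|u|=n$. Let $v\succeq u$ index a longest segment of that subtree. By (9), $z$ is within $2\omega(\ell_v)$ of the root of segment $v$. For $s>p_*$, we have $\sum_{|v|\ge n}\omega(\ell_v)^s\to0$. So $\dim_H\partial\mathcal T\le p_*$.

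*Lower bound.* Fix $0<\beta<\alpha$. Choose $i$ and $\delta\in(0,1)$ with $\eta:=\mathbb P(x_i\ge\delta,A_i\ge\delta)>0$. Apply Lemma 4 with $b=\delta^{-\beta}/\eta$, and set $r=\delta e^{-d}$.

Declare the offspring of $v$ to be the vertices $vui$ such that

$$u\in\{1,\dots,M\}^n,\qquad V_u^{(v)}\le d,\qquad x_i^{(vu)}\ge\delta,\qquad A_i^{(vu)}\ge\delta.$$

Starting from $\varnothing$, this defines a Galton–Watson tree with bounded offspring, of mean greater than $r^{-\beta}$. Its vertices in generation $j$ have weight at least $r^j$.

Each of its rays gives a point of $\partial\mathcal T$. If two rays have their last common vertex in generation $j$, their points are at distance at least $r^{j+1}$. Give such a pair of rays the distance $r^j$. By Hawkes's theorem [H], the space of rays has dimension $\log(\text{mean})/\log(1/r)>\beta$ on survival of this tree. So $\dim_H\partial\mathcal T\ge\beta$ with positive probability. The event $\{\dim_H\partial\mathcal T<\beta\}$ is inherited, so it is null on $\mathcal S$.

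We have shown that $\alpha\le\dim_H\partial\mathcal T\le p_*\le\alpha$ on $\mathcal S$.

It remains to prove $p_*\ge\alpha$ without the assumption on the $x_i$. If $\sum\ell_u^p<\infty$ a.s., then $\sum A_u^p<\infty$ a.s. Apply the two bounds to the string with the same weights and $L=x_i=1$. This gives $p\ge\alpha$. ∎

## 7. Proof of Theorem D

*The measure $\mu$ has no atoms.* By Lemma 6(i), as $s\to0$,

$$\mathbb E(1-e^{-sW})^2=2(1-\varphi(s))-(1-\varphi(2s))=o(1-\varphi(s)).$$

So $\mathbb P(sW>\varepsilon)=o(1-\varphi(s))$ for each $\varepsilon>0$. Also

$$\prod_{|u|=n}\varphi(A_u^\alpha)=\mathbb E[e^{-W}\mid\mathcal F_n]\to e^{-W}>0,$$

so $\sum_{|u|=n}(1-\varphi(A_u^\alpha))$ is a.s. bounded. Since $\sup_{|u|=n}A_u\to0$, a union bound gives $\mathbb P(\sup_{|u|=n}\mu[u]>\varepsilon\mid\mathcal F_n)\to0$.

*Each $\mathcal T^\Pi$ is a solution.* By homogeneity, $\Pi(\mathrm{ht}>\varepsilon)<\infty$ for all $\varepsilon>0$. So finitely many grafted trees have height above $\varepsilon$, and $\mathcal T^\Pi$ is compact. For $A_i>0$, map the Poisson points $(i\zeta,H)$ to $(\zeta,H/A_i)$. Given the strings, this produces independent Poisson processes with intensities $\mu^{(i)}\otimes\Pi$. Hence $\mathcal T^\Pi$ solves (1).

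*Each solution has this form.* Take its recursive tree process. Inside $T_\varnothing$, realise nested compact subtrees $\widetilde T_u$ isometric to $A_uT_u$. For a ray $\zeta$, let

$$H_\zeta=\bigcap_n\widetilde T_{\zeta|n}.$$

This is a compact subtree rooted at $\rho_\zeta$, and it is the Gromov–Hausdorff limit of $A_{\zeta|n}T_{\zeta|n}$. It meets $\mathcal T$ only at $\rho_\zeta$, because the heights of $A_{\zeta|n}\mathcal T^{(\zeta|n)}$ tend to $0$. Distinct $H_\zeta$ meet at most at their roots. Every point outside $\bigcup_n\mathcal T_n$ lies in some $H_\zeta$. So $T_\varnothing$ is $\mathcal T$ with each $H_\zeta$ grafted at $\rho_\zeta$.

Let $\mathcal H$ be the point process of pairs $(\zeta,H_\zeta)$ with $\mathrm{ht}(H_\zeta)>0$. By compactness, the ancestor-closed set $\{u:\mathrm{ht}(\widetilde T_u)\ge\varepsilon\}$ has antichains of bounded size. Beyond some generation it therefore consists of finitely many rays. Thus $\mathcal H$ has finitely many points of height at least $\varepsilon$, and is a measurable function of the recursive tree process.

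Consider sets of the form

$$B=\{H:\mathrm{ht}(H)>r,\ H/\mathrm{ht}(H)\in B_0\},\qquad r>0,\ B_0\text{ Borel}.$$

The function $f_B(t)=\mathbb E\exp(-\#\{\zeta:tH_\zeta\in B\})$ satisfies the hypotheses of Lemma 6(ii). So there is $h_B\ge0$ with $f_B(a)=\varphi(h_Ba^\alpha)$ for all $a\in\mathbb G$. By martingale convergence,

$$\mathbb E\big[e^{-\mathcal H([u]\times B)}\mid\mathcal F_\infty\big]=\lim_n\prod_{|v|=n}\varphi(h_BA_{uv}^\alpha)=e^{-h_B\,\mu[u]}.\tag{19}$$

Now condition on $\mathcal F_\infty$. For each $n$, the restrictions of $\mathcal H$ to the sets $[u]$, $|u|=n$, are independent. By approximation, the same holds for disjoint Borel sets of rays. Each ray carries at most one point. No fixed ray carries a point with positive probability, by (19) and because $\mu$ has no atoms. A marked point process with these three properties is Poisson [K, Theorem 12.10]; we apply this to the points of height above $r$, for each $r>0$.

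By (19), the conditional intensity gives $[u]\times B$ the mass $\mu[u]\,h_B/(1-e^{-1})$. Let $B$ range over a countable generating $\pi$-system of sets of the above form. It follows that the intensity is $\mu\otimes\Pi$ for a deterministic measure $\Pi$ with $\Pi(B)=h_B/(1-e^{-1})$.

For $a\in\mathbb G$, the set $B'=\{H:aH\in B\}$ satisfies $f_{B'}(t)=f_B(at)$. So $h_{B'}=a^\alpha h_B$, and $\Pi$ is a hair measure. Hence $T_\varnothing\overset d=\mathcal T^\Pi$.

*Injectivity.* The construction of $\mathcal T^\Pi$ yields a recursive tree process. Its process $\mathcal H$ is the Poisson process we started from, whose points lie on distinct rays. A solution determines the law of its recursive tree process, and hence determines $\Pi$.

Finally, if $\Pi\ne0$, then $\Pi(\mathrm{ht}>t)\ge ct^{-\alpha}$. For $t\ge1$ this gives

$$\mathbb P(\mathrm{ht}(\mathcal T^\Pi)>t)\ge1-\varphi(ct^{-\alpha})\ge c't^{-\alpha}.\qquad∎$$

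## 8. Theorem B needs a hypothesis

**Proposition 7.** *There is a string with all $A_i\le1/4$ and $m(1)=1$ such that a.s. only finitely many $\ell_u$ exceed any given $\varepsilon>0$, but $\mathbb P(X=\infty)>0$ and (1) has no solution.*

*Proof.* We choose numbers $p_1=1/2$ and $p_{j+1}\le p_j/2$, with each $1/p_j$ an integer. Put

$$n_j=2^j/p_{j+1},\qquad a_j=4^{-j}p_{j+1}/p_j,\qquad w_j=a_1\cdots a_{j-1}.$$

With probability $p_j$ the string has *type $j$*. It then has length $1/(jw_j)$ and $n_j$ children of weight $a_j$, all grafted at its tip. With the remaining probability it has length $0$ and no children. Then $m(1)=\sum_jp_jn_ja_j=\sum_j2^{-j}=1$.

Given $p_1,\dots,p_j$, choose $\theta_j\in(0,1)$ with $\lambda_j:=\sum_{i<j}p_in_ia_i^{\theta_j}<1$. Both $a_j$ and $w_{j+1}$ are fixed multiples of $p_{j+1}$. So we can take $p_{j+1}$ small enough that

$$a_j\le w_j,\qquad p_{j+1}\,w_{j+1}^{-\theta_j}/(1-\lambda_j)\le2^{-j}.$$

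Consider the vertices of type $j+1$ with $A_u>w_{j+1}$ whose strict ancestors all have type less than $j$. By the second inequality, their expected number is at most $2^{-j}$. So a.s. there are none for large $j$.

Let $M_j\le1$ be the supremum of $A_u$ over vertices of type $j$. A vertex with a strict ancestor of type $j$ has weight at most $M_ja_j$. One with a strict ancestor of type $i>j$ has weight at most $a_i\le w_i\le w_{j+1}$. Hence, for large $j$,

$$M_{j+1}/w_{j+1}\le\max(1,M_j/w_j).$$

So there is a random $C<\infty$ such that every segment of type $j$ has length at most $C/j$. Since $\alpha\le1$, only finitely many weights $A_u$ exceed any positive level, by Section 4. Thus only finitely many $\ell_u$ exceed $\varepsilon$.

On the other hand, a vertex of type $j$ has a child of type $j+1$ with probability at least $1-e^{-2^j}$. So with positive probability there is a line from the root with types $1,2,3,\dots$. Its lengths are $1,\frac12,\frac13,\dots$. On this event $\mathcal T$ has height $X=\infty$. Every solution would contain $\mathcal T$, so none exists. ∎
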